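\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{innerthmrep}{Theorem}
\newenvironment{thmrep}[1]
  {\renewcommand\theinnerthmrep{#1}\innerthmrep}
  {\endinnerthmrep}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\what}{\widehat}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\Nsmall}{N_{\mathrm{small}}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\kiss}{kiss}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{Loop counting bounds for hyperbolic surfaces}
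\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof that a closed hyperbolic surface of genus $g\geq 74$ has systole less than $2\log(g)+2.4$. This slightly strengthens a theorem of Fortier Bourque and Petri, whose proof relies on the Selberg trace formula, Bessel functions, and interval arithmetic. We show instead that short geodesic loops with a common base point do not cross, count them with Euler's formula, and average over the base point. The same count yields their bound on the kissing number. Short proofs of their three spectral bounds are also included.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give simple proofs of the asymptotic bounds of Fortier Bourque and Petri \cite{FBP}, above all of their bound on the systole. Throughout, $M$ is a closed, oriented hyperbolic surface of genus $g\geq 2$. The bounds concern:
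\begin{enumerate}
\item the least length $\sys(M)$ of a closed geodesic (the \emph{systole});
\item the number $\kiss(M)$ of oriented closed geodesics of that length (the \emph{kissing number});
\item the smallest non-zero eigenvalue $\lambda_1(M)$ of the Laplacian;
\item the multiplicity $m_1(M)$ of that eigenvalue;
\item the number $\Nsmall(M)$ of eigenvalues in $[0,1/4]$, with multiplicity.
\end{enumerate}

Our main result is the first of the following two theorems.

\begin{thmrep}{\ref*{thm:sys}}
If $g\geq 74$, then $\sys(M)<2\log(g)+2.4$.
\end{thmrep}

\begin{thmrep}{\ref*{thm:kiss}}
If $g$ is large enough, then $\kiss(M)<30.4\,g^2/\log(g)$.
\end{thmrep}

These imply the bounds $2\log(g)+2.409$ and $30.608\,g^2/(\log(g)+1.2045)$, which are proved in \cite{FBP} for all $g$ beyond an unspecified threshold. There, the systole bound comes from inserting a product of Bessel functions and a Hermite function into the trace formula. One must locate the last sign change of the Fourier transform by an asymptotic analysis and certify several integrals by computer. The kissing number requires a second such computation.

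We use no spectral theory, special functions, or computer for either theorem. The key fact is that, when the systole is large, geodesic loops based at one point cannot cross if they are at most about $2\log(8/5)$ longer than the systole. There are therefore at most $6g-3$ of them. Averaging over the base point bounds the kissing number. It also limits how much a disk can overlap itself when projected to $M$, and this bounds the systole.

The other three bounds are those of \cite{FBP}, unchanged.

\begin{thmrep}{\ref*{thm:lambda}}
If $g$ is large enough, then $\lambda_1(M)<\frac14+\left(\frac{\pi}{\log(g)+0.7436}\right)^2$.
\end{thmrep}

\begin{thmrep}{\ref*{thm:mult}}
If $g$ is large enough, then $m_1(M)\leq 2g-1$.
\end{thmrep}

\begin{thmrep}{\ref*{thm:small}}
In every genus, $\Nsmall(M)<\min\left(\frac{24\pi^2(g-1)}{\sys(M)^3},\frac{16(g-1)}{\sys(M)^2}\right)$.
\end{thmrep}

For these three, the method and the test functions come from \cite{FBP}, and our contribution is only to shorten the calculations. An oscillatory limit is replaced by an integral equal to $7\zeta(3)$, and a single test function handles both $\lambda_1$ and $m_1$. We do not address the numerical bounds in low genus from \cite{FBP}.

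\subsection*{Context}

A disk of radius $\sys(M)/2$ embeds in $M$, so $\sys(M)\leq 2\log(g)+2.772\ldots+o(1)$. Bavard \cite{Bavard} determined how large an embedded disk can be and thereby lowered the constant to $2.680\ldots$. His bound is the closest geometric predecessor of ours, and the number $6g-3$ appears in it as well. Since it is sharp for disks, going further requires information beyond a single embedded disk. Ours is that all non-trivial deck transformations have large trace. In the other direction, Buser and Sarnak \cite{BuserSarnak} found surfaces with systole at least $\frac43\log(g)-O(1)$.

Parlier \cite{Parlier} proved that $\kiss(M)=O(g^2/\log g)$ by separating the directions of systoles, and we borrow this idea for surfaces whose systole is not close to $2\log(g)$. A proof by the trace formula was given in \cite{Kissing}. Two other ingredients below are classical: cutting caps off a disk to estimate a Dirichlet domain is standard in packing problems, and our averaging formula is the unfolding step from the proof of the trace formula. We have not found the non-crossing lemma (Lemma \ref{lem:cross}) in the literature.

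The recent preprint \cite{BM} announces the much stronger bound $\sys(M)\leq\frac43\log(\area(M))$ in large genus. Its Proposition 3.2 uses the inequality $\lambda_k\leq\frac14+Ck/\area(M)$ for all $k\geq1$, with $C$ an absolute constant. This would force at least $\eta\area(M)/C$ eigenvalues into $[0,\frac14+\eta]$. However, in a tower of normal covers converging to $\HH^2$, the number of such eigenvalues per unit area tends to $\frac1{2\pi}\int_0^{\sqrt\eta}r\tanh(\pi r)\,dr\leq\eta^{3/2}/6$ \cite{DW}. The two statements conflict for small $\eta$, so we do not regard that bound as established, and we make no use of it.

\subsection*{Organization}

Sections \ref{sec:trace} and \ref{sec:loops} contain the tools, namely the trace formula and the count of loops. Each invariant then has its own section, in which a general inequality is followed by its application. The proof of the main theorem consists of Sections \ref{sec:loops} and \ref{sec:sys} alone.

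\section{The Selberg trace formula}\label{sec:trace}

Let $\calC(M)$ be the set of oriented closed geodesics in $M$, primitive or not. For $\gamma\in\calC(M)$, write $\ell(\gamma)$ for its length and $\Lambda(\gamma)$ for the length of the primitive geodesic that it covers. Write the eigenvalues of the Laplacian, with multiplicity, as $\lambda_j=\frac14+r_j^2$, where $r_j\in[0,\infty)\cup i[0,\frac12]$ and $r_0=i/2$.

Let $f$ be an even, continuous, compactly supported function such that $\what f(r)=\int_\RR f(t)e^{-irt}dt$ is $O(|r|^{-3})$ in horizontal strips. The trace formula \cite[Section 9.5]{Buser} reads
\begin{equation}\label{eq:trace}
\sum_{j\geq0}\what f(r_j)=(g-1)I(f)+\sum_{\gamma\in\calC(M)}\frac{\Lambda(\gamma)f(\ell(\gamma))}{2\sinh(\ell(\gamma)/2)},
\end{equation}
where
\begin{equation}\label{eq:identity}
I(f)=\int_\RR\what f(r)\,r\tanh(\pi r)\,dr=-2\int_0^\infty\frac{f'(t)}{\sinh(t/2)}\,dt.
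\end{equation}
The two expressions agree by Fourier inversion, since $\int_0^\infty\frac{\sin(rt)}{\sinh(t/2)}dt=\pi\tanh(\pi r)$. These formulas are not needed until Section \ref{sec:lambda}.

\section{Geodesic loops}\label{sec:loops}

Write $M=\Gamma\backslash\HH^2$ with $\Gamma<\PSL_2(\RR)$, and put $s=\sys(M)$. Every $\gamma\neq1$ in $\Gamma$ has translation length $\ell(\gamma)\geq s$, so
\begin{equation}\label{eq:tracebound}
|\tr\gamma|=2\cosh(\ell(\gamma)/2)\geq2\cosh(s/2).
\end{equation}
For $x\in\HH^2$ and $t\geq1$, define
\[
w_\gamma(x)=\frac{\sinh(d(x,\gamma x)/2)}{\sinh(s/2)}\geq1
\quad\text{and}\quad
N(x,t)=\#\{\gamma\in\Gamma\setminus\{1\}:w_\gamma(x)\leq t\}.
\]
Thus $N(x,t)$ counts oriented geodesic loops based at the image of $x$. It descends to a function on $M$, whose mean value we denote by $\Nbar(t)$. We fix the constants
\[
B=\frac85\quad\text{and}\quad\beta=\sqrt{B^2-1}=\sqrt{1.56}>1.2489.
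\]

\subsection{Short loops do not cross}

Call a geodesic segment of length $d$ \emph{short} if $\sinh(d/2)\leq B\sinh(s/2)$. Since $B\sinh(u)\leq\sinh(u+\log B)$, a short segment has length at most $s+2\log B<s+1$.

\begin{lem}\label{lem:cross}
Suppose that $s\geq11$, and let $x_1,x_2,x_3,x_4$ be distinct points in one orbit of $\Gamma$. If the segments $[x_1,x_3]$ and $[x_2,x_4]$ are short, then they are disjoint.
\end{lem}

\begin{proof}
Suppose that they share a point $p$, and let $\rho_j=d(p,x_j)$. Then
\begin{equation}\label{eq:rho}
\rho_1+\rho_3,\ \rho_2+\rho_4\leq s+2\log B
\quad\text{and}\quad
\rho_j+\rho_k\geq d(x_j,x_k)\geq s\quad(j\neq k).
\end{equation}
Conjugate $\Gamma$ so that $x_j=\gamma_j(i)$ with $\gamma_j\in\Gamma$, and choose $\sigma\in\PSL_2(\RR)$ with $\sigma(i)=p$. In polar coordinates,
\[
\sigma^{-1}\gamma_j=\pm R(a_j)\begin{pmatrix}e^{\rho_j/2}&0\\0&e^{-\rho_j/2}\end{pmatrix}R(b_j),
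\quad\text{where}\quad
R(a)=\begin{pmatrix}\cos a&-\sin a\\ \sin a&\cos a\end{pmatrix}.
\]
The matrix $R(a)$ rotates $\HH^2$ about $i$ through the angle $-2a$. As $p$ lies on both segments, we may take $a_3=a_1+\pi/2$ and $a_4=a_2+\pi/2$. (If $\rho_j=0$, then $a_j$ can be chosen freely.) Put $a_{jk}=a_k-a_j$ and $b_{jk}=b_k-b_j$. Multiplying the matrices gives
\[
\pm\tr(\gamma_j^{-1}\gamma_k)=2\cosh\Big(\frac{\rho_j-\rho_k}2\Big)\cos a_{jk}\cos b_{jk}-2\cosh\Big(\frac{\rho_j+\rho_k}2\Big)\sin a_{jk}\sin b_{jk}.
\]

The first term vanishes for the pairs $\{1,3\}$ and $\{2,4\}$. For the other four pairs, \eqref{eq:rho} gives $|\rho_j-\rho_k|\leq2\log B$; for instance, $\rho_1-\rho_2=(\rho_1+\rho_3)-(\rho_2+\rho_3)$. So the first term is always at most $B+1/B<9/4$ in absolute value. From \eqref{eq:tracebound} and $e^{-(\rho_j+\rho_k)/2}\leq e^{-s/2}$, we obtain
\[
e^{(\rho_j+\rho_k)/2}\,|\sin a_{jk}\sin b_{jk}|\geq e^{s/2}-\frac94\geq0.99\,e^{s/2}\qquad(j\neq k),
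\]
because $e^{s/2}>225$. Multiply these inequalities for complementary pairs of indices and use $e^{(\rho_1+\rho_2+\rho_3+\rho_4)/2}\leq B^2e^s$. With $a=a_{12}$ and $\eta=(0.99/B)^2=0.61875^2$, the result is
\[
P\sin^2a\geq\eta,\qquad Q\cos^2a\geq\eta,\qquad Z\geq\eta,
\]
where
\[
P=|\sin b_{12}\sin b_{34}|,\qquad Q=|\sin b_{14}\sin b_{23}|,\qquad Z=|\sin b_{13}\sin b_{24}|.
\]
These three numbers lie in $[0,1]$. One of them is the sum of the other two, by Ptolemy's identity $\sin b_{13}\sin b_{24}=\sin b_{12}\sin b_{34}+\sin b_{14}\sin b_{23}$.

If $Z=P+Q$, then $\eta^2\leq PQ\sin^2a\cos^2a\leq1/16$, which is false. If $P=Q+Z$, then $Q\leq1-\eta$. Also $\cos^2a=1-\sin^2a\leq1-\eta$, so $\eta\leq Q\cos^2a\leq(1-\eta)^2$. This is false as well, since $1-\eta<0.618<\sqrt\eta$. The case $Q=P+Z$ is symmetric.
\end{proof}

\begin{rem}
The last step works whenever $\sqrt\eta>(\sqrt5-1)/2$. We chose $B=8/5$ as a convenient number just below the golden ratio.
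\end{rem}

\begin{prop}\label{prop:euler}
If $s\geq11$, then $N(x,B)\leq12g-6$ for every $x\in\HH^2$.
\end{prop}

\begin{proof}
Consider all the short segments that join two distinct points of $\Gamma x$. Each has length less than $2s$, hence has no point of $\Gamma x$ in its interior. Two of them with a common endpoint therefore meet nowhere else, and two with no common endpoint are disjoint by Lemma \ref{lem:cross}. As $\Gamma$ is torsion-free, they project to a graph embedded in $M$ with one vertex and $E=N(x,B)/2$ geodesic edges.

Assume that $E>0$ and cut $M$ along this graph. A piece that is not a disk has non-positive Euler characteristic. A piece that is a disk has at least three sides by Gauss--Bonnet, so there are at most $2E/3$ disks. Thus $2-2g\leq1-E+2E/3$, that is, $E\leq6g-3$.
\end{proof}

\subsection{Averaging over the base point}

Set $c_\gamma=\sinh(\ell(\gamma)/2)/\sinh(s/2)\geq1$.

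\begin{lem}\label{lem:average}
For every $t\geq1$,
\[
4\pi(g-1)\Nbar(t)=\sum_{\gamma\in\calC(M),\ c_\gamma\leq t}\frac{2\Lambda(\gamma)}{c_\gamma}\sqrt{t^2-c_\gamma^2}.
\]
Consequently, $\Nbar(t)\leq\Nbar(B)\sqrt{t^2-1}/\beta$ for $1\leq t<B$.
\end{lem}

\begin{proof}
The left-hand side is the integral of $N(\cdot,t)$ over $M$. Group the elements of $\Gamma\setminus\{1\}$ into conjugacy classes, which correspond to the elements of $\calC(M)$. The class of $\gamma$ contributes the area of $\{w_\gamma\leq t\}$ in the quotient of $\HH^2$ by the centralizer of $\gamma$. This quotient is a cylinder whose core has length $\Lambda(\gamma)$, and $w_\gamma=c_\gamma\cosh u$ at distance $u$ from the core \cite[Theorem 7.35.1]{Beardon}. The collar of half-width $u$ has area $2\Lambda(\gamma)\sinh u$, which gives the formula.

The inequality follows term by term, since $\frac{t^2-c^2}{B^2-c^2}\leq\frac{t^2-1}{B^2-1}$ for $1\leq c\leq t<B$.
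\end{proof}

\section{Systole}\label{sec:sys}

\subsection{The criterion}

A disk can have larger area than $M$ only if there are loops along which it overlaps itself. Here is a quantitative version.

\begin{prop}\label{prop:caps}
For every $h>1$,
\[
h\sinh(s/2)<2g-1+\frac1\pi\int_1^h\Nbar(t)\frac{\sqrt{h^2-t^2}}{t^2}\,dt.
\]
\end{prop}

\begin{proof}
Define $r$ by $\sinh r=h\sinh(s/2)$, and let $D\subset\HH^2$ be the disk of radius $r$ about a point $x$. It is covered by the Dirichlet domain of $x$, which has area $4\pi(g-1)$, together with the caps
\[
D_\gamma=\{y\in D:d(y,\gamma x)<d(y,x)\}\qquad(\gamma\neq1).
\]
Put $\delta=d(x,\gamma x)/2$. The cap $D_\gamma$ is empty unless $\delta<r$, that is, unless $w_\gamma(x)<h$. For $\delta<\rho<r$, the circle of radius $\rho$ about $x$ meets $D_\gamma$ in an arc of angle $2\theta$, where $\cos\theta=\tanh\delta/\tanh\rho$. Hence
\[
\theta\leq\tan\theta=\frac1{\cosh\rho}\sqrt{\frac{\sinh^2\rho}{\sinh^2\delta}-1}.
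\]
Using $\tanh\rho\leq\coth\rho$ and then substituting $t=h\sinh\delta/\sinh\rho$, we find
\[
\area(D_\gamma)=\int_\delta^r2\theta\sinh\rho\,d\rho
\leq2\int_\delta^r\sqrt{\frac{\sinh^2\rho}{\sinh^2\delta}-1}\,\coth\rho\,d\rho
=2\int_{w_\gamma(x)}^h\frac{\sqrt{h^2-t^2}}{t^2}\,dt.
\]
Summing over $\gamma$ yields
\[
2\pi(\cosh r-1)=\area(D)\leq4\pi(g-1)+2\int_1^hN(x,t)\frac{\sqrt{h^2-t^2}}{t^2}\,dt.
\]
Now average over $x\in M$ and use $\sinh r<\cosh r$.
\end{proof}

\subsection{Asymptotics}

\begin{thm}\label{thm:sys}
If $\sys(M)\geq11$, then $\sinh(\sys(M)/2)<0.83\,(2g-1)$. In particular, if $g\geq74$, then
\[
\sys(M)<2\log(g)+2.4.
\]
\end{thm}

\begin{proof}
Suppose that $s\geq11$ and let $1<h<B$. By Proposition \ref{prop:euler} and Lemma \ref{lem:average}, we have $\Nbar(t)\leq(12g-6)\sqrt{t^2-1}/\beta$ on $[1,h]$. Proposition \ref{prop:caps} then gives
\[
h\sinh(s/2)<(2g-1)\Big(1+\frac{6J}{\pi\beta}\Big),
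\quad\text{where}\quad
J=\int_1^h\frac{\sqrt{(t^2-1)(h^2-t^2)}}{t^2}\,dt.
\]
Substitute $v=t-h/t$. Then $(t^2-1)(h^2-t^2)/t^2=(h-1)^2-v^2$, and $dv=(t+h/t)\,dt/t$ with $t+h/t\geq2\sqrt h$. Therefore
\[
J\leq\frac1{2\sqrt h}\int_{1-h}^{h-1}\sqrt{(h-1)^2-v^2}\,dv=\frac{\pi(h-1)^2}{4\sqrt h}.
\]
With $h=(6/5)^2=1.44$, we get $6J/(\pi\beta)\leq0.242/\beta<0.194$, so that
\[
\sinh(s/2)<\frac{1.194}{1.44}(2g-1)<0.83\,(2g-1).
\]
It follows that $e^{s/2}<2\sinh(s/2)+1<3.32\,g<e^{1.2}g$, as required. If instead $s<11$, it suffices to note that $11<2\log(g)+2.4$ for $g\geq74$.
\end{proof}

\section{Kissing numbers}

\subsection{The criterion}

Each shortest closed geodesic has $c_\gamma=1$ and $\Lambda(\gamma)=s$. Keeping only these terms in Lemma \ref{lem:average} with $t=B$, we obtain
\begin{equation}\label{eq:kiss}
\kiss(M)\leq\frac{2\pi(g-1)}{\beta s}\,\Nbar(B).
\end{equation}

\subsection{Asymptotics}

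\begin{thm}\label{thm:kiss}
If $\sys(M)\geq11$, then $\kiss(M)<60.4\,g^2/\sys(M)$. If $g$ is large enough, then whatever the systole,
\[
\kiss(M)<\frac{30.4\,g^2}{\log(g)}<\frac{30.608\,g^2}{\log(g)+1.2045}.
\]
\end{thm}

\begin{proof}
The first claim follows from \eqref{eq:kiss} and Proposition \ref{prop:euler}, since $24\pi/\beta<60.4$. As $60.4/1.99<30.4$, it implies the second claim when $s\geq1.99\log(g)$. It remains to treat smaller $s$, for which crude estimates suffice.

If $s\leq2\arcsinh(1)$, then the shortest geodesics are simple and disjoint, and $\kiss(M)\leq6g-6$ \cite[Theorem 4.1.6]{Buser}. Otherwise we separate directions as in \cite{Parlier}. Take two points of $\Gamma x$ at distances $d_1,d_2\in[s,s+1]$ from $x$, subtending an angle $\theta$ at $x$. They are at least $s$ apart, so the law of cosines gives
\[
\sinh^2\frac s2\leq\sinh^2\frac{d_1-d_2}2+\sinh d_1\sinh d_2\sin^2\frac\theta2\leq\frac12+e^{2s}\theta^2.
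\]
Since $\sinh(s/2)>1$, we deduce that $\theta\geq ce^{-s/2}$ for an absolute constant $c>0$. Hence $N(x,B)=O(e^{s/2})$. For $s<1.99\log(g)$, inequality \eqref{eq:kiss} now gives $\kiss(M)=O(g^{1.995})$.
\end{proof}

\section{First eigenvalue}\label{sec:lambda}

\subsection{The criterion}

We use the test function of \cite[Section 8.3]{FBP}. For $L>0$ and $a=\pi/L$, let
\[
f_L(t)=\frac{2\pi-a|t|+\sin(a|t|)}{4a^3}\quad\text{for }|t|\leq2L,
\]
and let $f_L=0$ elsewhere. On $[0,2L]$ we have $-f_L'(t)=(1-\cos at)/(4a^2)\in[0,t^2/8]$. It follows that $f_L\geq0$ and $I(f_L)\geq0$, and that
\[
\what{f_L}(r)=-\frac2r\int_0^{2L}f_L'(t)\sin(rt)\,dt=\frac{\sin^2(Lr)}{r^2(a^2-r^2)}.
\]
In particular, $\what{f_L}\leq0$ on $[a,\infty)$ and $\what{f_L}(i/2)<16\sinh^2(L/2)<4e^L$. Discarding the non-negative sum over geodesics in \eqref{eq:trace}, we get
\begin{equation}\label{eq:spectral}
\sum_{j\geq1}\what{f_L}(r_j)>(g-1)I(f_L)-4e^L.
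\end{equation}

\subsection{Asymptotics}

\begin{thm}\label{thm:lambda}
If $g$ is large enough, then
\[
\lambda_1(M)<\frac14+\left(\frac{\pi}{\log(g)+0.7436}\right)^2.
\]
\end{thm}

\begin{proof}
By the second expression in \eqref{eq:identity} and dominated convergence,
\[
\lim_{L\to\infty}I(f_L)=\frac14\int_0^\infty\frac{t^2\,dt}{\sinh(t/2)}=\sum_{n\geq0}\frac1{(n+1/2)^3}=7\zeta(3)>8.4143.
\]
Take $L=\log(g)+0.7436$, so that $4e^L<8.414\,g$. For large $g$, the right-hand side of \eqref{eq:spectral} is positive. Hence $r_j\notin[a,\infty)$ for some $j\geq1$, which means that $\lambda_1(M)<\frac14+a^2$.
\end{proof}

\section{Multiplicity of the first eigenvalue}

\subsection{The criterion}

If $\lambda_1(M)\geq\frac14+a^2$, then no term on the left of \eqref{eq:spectral} is positive, so
\begin{equation}\label{eq:mult}
m_1(M)\,|\what{f_L}(r_1)|<4e^L.
\end{equation}
For smaller $\lambda_1$, we rely on the same two published results as \cite{FBP}. Let $\mu(\rho)$ be the lowest Dirichlet eigenvalue of a hyperbolic disk of radius $\rho$.
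\begin{itemize}
\item If this disk has area $4\pi(g-1)$, then every eigenvalue $\lambda\leq\mu(\rho)$ of $M$ has multiplicity at most $2g-1$ \cite[Theorem 1.1 and Section 2]{Klein}. This builds on work of S\'evennec and Otal.
\item For all $\rho>0$, we have $\mu(\rho)\geq\frac14+\frac{\pi^2}{\rho^2}-\frac{4\pi^2}{\rho^3}$ \cite[Theorem 5.6]{Savo}.
\end{itemize}

\subsection{Asymptotics}

\begin{thm}\label{thm:mult}
If $g$ is large enough, then $m_1(M)\leq2g-1$.
\end{thm}

\begin{proof}
The disk of area $4\pi(g-1)$ has $\cosh\rho=2g-1$, so $\rho<\log(g)+2$. Once $\rho\geq10$, Savo's inequality gives $\mu(\rho)\geq\frac14+\pi^2/(\rho+3)^2$. By the first result above and Theorem \ref{thm:lambda}, we may thus assume that $r_1$ is real and
\[
\frac\pi{\log(g)+5}<r_1<\frac\pi{\log(g)}.
\]
Take $L=\log(g)+6$, so that $a<r_1$. The number $y=Lr_1-\pi=L(r_1-a)$ satisfies $\pi/L<y<6\pi/\log(g)$. For large $g$ we then have $\sin y\geq2y/\pi$, and
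\[
|\what{f_L}(r_1)|=\frac{L\sin^2y}{y\,r_1^2(r_1+a)}\geq\frac{2Ly}{\pi^2r_1^3}\geq\frac{2\log(g)^3}{\pi^4}.
\]
By \eqref{eq:mult}, $m_1(M)<2\pi^4e^6g/\log(g)^3$, which is eventually less than $2g-1$.
\end{proof}

\section{Small eigenvalues}

\subsection{The criterion}

Let $\phi\geq0$ be even and continuous, with integral $1$ and support in $[-s/2,s/2]$. Suppose that $\what\phi(r)=O(|r|^{-3/2})$ in horizontal strips. The function $f=\phi*\phi$ vanishes on $[s,\infty)$, and $\what f=\what\phi^{\,2}$ is non-negative on $\RR$ and at least $1$ on $i\RR$. Hence \eqref{eq:trace} gives
\begin{equation}\label{eq:small}
\Nsmall(M)\leq(g-1)I(f)<(g-1)\int_\RR\what\phi(r)^2\min(\pi r^2,|r|)\,dr.
\end{equation}

\subsection{Asymptotics}

The two functions selected by optimization in \cite[Section 10.2]{FBP} correspond to a parabola and a semicircle, and can be treated directly.

\begin{thm}\label{thm:small}
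For every $g\geq2$,
\[
\Nsmall(M)<\min\left(\frac{24\pi^2(g-1)}{\sys(M)^3},\frac{16(g-1)}{\sys(M)^2}\right).
\]
\end{thm}

\begin{proof}
First take $\phi(t)=6s^{-3}(s^2/4-t^2)$ on $[-s/2,s/2]$, for which $\what\phi(r)=O(|r|^{-2})$. Plancherel's theorem gives
\[
\int_\RR\pi r^2\what\phi(r)^2\,dr=2\pi^2\int_\RR\phi'(t)^2\,dt=\frac{24\pi^2}{s^3}.
\]
Next take $\phi(t)=\frac8{\pi s^2}\sqrt{s^2/4-t^2}$ on the same interval. Then $\what\phi(r)=4J_1(sr/2)/(sr)=O(|r|^{-3/2})$, where $J_n$ is the Bessel function of order $n$. Since $(J_0^2+J_1^2)'(u)=-2J_1(u)^2/u$,
\[
\int_\RR|r|\,\what\phi(r)^2\,dr=\frac{32}{s^2}\int_0^\infty\frac{J_1(u)^2}u\,du=\frac{16}{s^2}.
\]
Both bounds now follow from \eqref{eq:small}.
\end{proof}

\end{document}
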